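\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\cw}{cw}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\mm}{mm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{Path Decompositions of Sparse Graphs via Odd Local Rules\\
and the Sharp Cutwidth Bound for Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

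\begin{abstract}
Gaspers recently showed that $n$-vertex graphs of maximum degree~$3$ have pathwidth,
cutwidth and bisection width at most $0.1399n+o(n)$, and conjectured a pathwidth bound of
about $0.1322n$. We prove the bound $0.131n+o(n)$ for all three parameters, which settles
the conjecture. We also lower his pathwidth bound for maximum degree~$4$ from $0.2458n$ to
$0.239n$, and his bound for graphs with $m$ edges from $\frac7{48}m$ to $0.1347m$.

For large maximum degree $d$ we find the optimal bound up to its second-order term. The
cutwidth and the bisection width are at most
$\bigl(\frac d4-\frac12P_*\sqrt d+o(\sqrt d)\bigr)n+o(n)$, where $P_*\approx0.7632$ is the
Parisi constant, and random regular graphs attain this. For bisection width this was known
only for locally treelike graphs. The identification of the constant uses a recent preprint
of Lopatto; without it we obtain $0.7627$.

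The proofs turn a single random cut, computed locally and reversed when the random input is
negated, into a whole layout of the same width.
\end{abstract}

\section{Introduction}

Which graphs of a given maximum degree are hardest to lay out on a line? One expects the
answer to be random regular graphs. For maximum degree~$3$, the bound $\frac n6+o(n)$ on
bisection width~\cite{MP} and pathwidth~\cite{FH} was recently lowered by Gaspers~\cite{Gas} to
\[
 c_3n+o(n),\qquad c_3=\tfrac3{4\pi}\arccos\tfrac56\approx0.13982 .
\]
This equals the upper bound of Lichev and Mitsche~\cite{LM} for the bisection width of random
cubic graphs. We go below $c_3$ for every graph of maximum degree~$3$. We also show that, as
the degree grows, random regular graphs are indeed extremal for cutwidth and bisection width
to second order.

\subsection{Width bounds}

Graphs are finite and simple, with $n$ vertices, $m$ edges, maximum degree $\Delta(G)$, and
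$n_d$ vertices of degree $d$. We write $\pw$, $\cw$ and $\bw$ for pathwidth, cutwidth and
bisection width; both $\pw$ and $\bw$ are at most $\cw$. Remainders $o(n)$ are uniform over
the stated class of graphs.

\begin{theorem}[bounded degree]\label{thm:bounded}\leavevmode
\begin{enumerate}
\item[(a)] If $\Delta(G)\le3$, then $\pw(G)$, $\bw(G)$ and $\cw(G)$ are at most $0.131\,n+o(n)$.
\item[(b)] If $\Delta(G)\le4$, then $\pw(G)\le0.239\,n+o(n)$.
\end{enumerate}
\end{theorem}

Part (a) implies the ideal-wave conjecture of~\cite{Gas}, which asks for pathwidth at most
$(c_3-3p_{\rm ch})n+o(n)$, where $c_3-3p_{\rm ch}=0.1322477\ldots$; the probability
$p_{\rm ch}$ is recalled in Section~\ref{sec:cubic}. Part (b) improves the constant $0.2458$
of~\cite{Gas}, and passes the value $0.2423$ proposed there as a target.

For $d\ge2$ let
\[
 \rho_d=\frac1{\sqrt{d-1}}+\frac{d-2}{2(d-1)},
\]
and let $b_d$ be the probability that $d$ jointly Gaussian standard normal variables with
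pairwise correlation $\rho_d$ do not all have the same sign. Thus $b_2=0$, and we put $b_0=b_1=0$.

\begin{theorem}[all graphs]\label{thm:all}
Every graph satisfies $\pw(G)\le\sum_{d\ge3}b_dn_d+o(n)$.
\end{theorem}

\begin{corollary}[edges]\label{cor:edges}
Every graph satisfies $\pw(G)\le0.1347\,m+o(n)$.
\end{corollary}

Table~\ref{tab:bounds} compares these bounds with the earlier ones. We claim no improvement
over the coefficients $1-\frac4{d+1}$ that \cite{Gas} gives for large $d$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcc|cccccc|c@{}}
\toprule
&$\Delta\le3$&$\Delta\le4$&$d=3$&$4$&$5$&$6$&$7$&$8$&per edge\\
\midrule
\cite{Gas}&.1399&.2458&.1563&.2500&.3438&.4375&.5045&.5596&.1459\\
here&.131&.239&.1404&.2499&.3353&.4041&.4607&.5080&.1347\\
\bottomrule
\end{tabular}
\caption{Pathwidth coefficients, rounded up. The middle block lists the coefficient of $n_d$
in the bound for all graphs.}\label{tab:bounds}
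\end{table}

Let $P_*\approx0.763166$ be the Parisi constant, the limit of
$N^{-3/2}\,\E\max_{x\in\{\pm1\}^N}\sum_{i<j}g_{ij}x_ix_j$ for independent standard normal $g_{ij}$.

\begin{theorem}[large degree]\label{thm:large}
For every $\eps>0$ and every fixed $d\ge d_0(\eps)$, all graphs with $\Delta(G)\le d$ satisfy
\[
 \bw(G)\le\cw(G)\le\Bigl(\frac d4-\frac{P_*-\eps}2\sqrt d\Bigr)n+o(n).
\]
\end{theorem}

The constant cannot be increased. Dembo, Montanari and Sen~\cite{DMS} proved that a random
$d$-regular graph has bisection width $\bigl(\frac d4-\frac12P_*\sqrt d+o(\sqrt d)\bigr)n+o(n)$
with high probability. Alon~\cite{Alon} proved a bound of this shape for all graphs, and the
best previous constant in place of $P_*$ was $\frac2\pi\approx0.6366$~\cite{Gas}.

\subsection{Evidence and verification}

Theorem~\ref{thm:bounded} and Corollary~\ref{cor:edges} end with evaluations of closed
formulas, all of which are displayed. Two numerical inputs are quoted: the value of
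$p_{\rm ch}$, certified in~\cite{Gas}, and the expected maxima of at most $14$ normal
variables~\cite{Har}. The conjectured bound $c_3-3p_{\rm ch}$ itself follows without any
numerical work. Theorem~\ref{thm:large} uses Lopatto's preprint~\cite{Lop} on full replica
symmetry breaking, and only in Lemma~\ref{lem:parisi}. Without it, the theorem holds with
$0.7627$ in place of $P_*$. Nothing here has been formally verified, and we do not treat the
computation of the layouts.

\subsection{Related work}

\emph{Gaussian labels.} Cuts from Gaussian waves on trees were studied in~\cite{CGHV,Lyons,LM}.
Gaspers~\cite{Gas} made them work on arbitrary graphs, and our vertex labels are a variant of
his. The ratio inequality~\cite{DM} in Lemma~\ref{lem:walk} is also used by him. Letting one
vertex cover several crossing edges is the idea behind his conjecture, and goes back to the
helpful vertices of~\cite{MP,LM}. We recall that edge labels, with the constant $b_3$, have
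appeared for cubic graphs in informally circulated work, we believe by S.~Schlesinger. We have
no reference to give, and claim no novelty for that case of Lemma~\ref{lem:edge}.

\emph{Submodularity.} Lemma~\ref{lem:mono} is the monotonicity argument of Bienstock and
Seymour~\cite{BS}. That a path from a cut to its reverse should bound the width is suggested
by the blockages of~\cite{BRST}. The submodularity of the matching number of a cut is due to
S{\ae}ther and Telle~\cite{ST}.

\emph{Spin glasses.} The closest work to Theorem~\ref{thm:large} is by El Alaoui, Montanari and
Sellke~\cite{EMS}. They proved the bisection bound for locally treelike regular graphs,
assuming full replica symmetry breaking. We take the martingale at each vertex from their work
and from Montanari's~\cite{Mon}, but couple the martingales differently. Rounding by correlated
Brownian motions also appears in~\cite{EN}.

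\section{Technical overview}

The sweep of~\cite{Gas} must control a cut at every threshold. We need only one cut. Suppose
it is computed locally from symmetric noise and is reversed when the noise is negated. Negating
the noise one vertex at a time leads from the cut to its reverse, and submodularity turns this
path into a layout (Section~\ref{sec:odd}).

Our labels have the square roots of random-walk distributions as coefficients. Identifying
vertices can only increase the correlation of such labels. So every correlation on $G$, at
every distance, is at least the corresponding one on a cover of large girth. For a submodular
cost, Gaussian comparison then makes the tree the worst case. In Section~\ref{sec:match} we
apply this to the size of a maximum matching across the cut.

For large degree, each vertex runs a Brownian motion, and the random walks are reweighted over
time towards the vertices that are still undecided. This attains $P_*$ if the neighbors of a
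vertex behave almost independently. If they do not, then the edge correlations are so large
that plain Gaussian rounding does better (Section~\ref{sec:large}).

\section{Preliminaries}

We identify a sign vector with its set of positive coordinates. For $\sigma\in\{\pm1\}^V$, let
$e(\sigma)$ be the number of edges whose ends have different signs. For $\tau\in\{\pm1\}^E$, a
vertex is \emph{split} if it meets edges of both signs, and $\lambda(\tau)$ is the number of
split vertices. Both functions are submodular and invariant under complementation.

If every prefix of an ordering of $E$ has $\lambda\le w$, then $\pw(G)\le w+1$. Indeed, let the
$i$th bag consist of the ends of the $i$th edge and the vertices split by the first $i-1$ edges.
A graph with $\Delta(G)\le d$ is a subgraph of a $d$-regular graph with $n+O_d(1)$
vertices~\cite{AEH}. So we may assume that $G$ is regular in Theorems~\ref{thm:bounded}
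and~\ref{thm:large}.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. Two
standard normal variables with correlation $\rho$ differ in sign with probability
$\arccos(\rho)/\pi$ (Sheppard's formula). We use the following standard form of Slepian's
inequality; see~\cite{JPP}.

\begin{lemma}[Gaussian comparison]\label{lem:slepian}
Let $F\colon\{\pm1\}^k\to\R$ be submodular. Let $Y,Y'$ be centered Gaussian vectors with unit
variances and $\E Y_iY_j\ge\E Y_i'Y_j'$ for all $i,j$. Then $\E F(\sgn Y)\le\E F(\sgn Y')$.
\end{lemma}

\begin{proof}
Let $Z$ be a standard Gaussian vector. The function $F_\eta(y)=\E F(\sgn(y+\eta Z))$ is smooth,
and $\partial_i\partial_jF_\eta\le0$ for $i\ne j$ by submodularity. The Gaussian interpolation
formula gives $\E F_\eta(Y)\le\E F_\eta(Y')$. Let $\eta\to0$.
\end{proof}

Given independent standard normal variables $(Z_z)_{z\in V}$, the \emph{label} of a probability
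measure $\mu$ on $V$ is $\sum_z\sqrt{\mu(z)}\,Z_z$. It is standard normal. The labels of $\mu$
and $\nu$ have correlation $\langle\mu,\nu\rangle=\sum_z\sqrt{\mu(z)\nu(z)}$. The
Cauchy--Schwarz inequality gives three properties.
\begin{enumerate}
\item[(A1)] $\bigl\langle\sum_i\alpha_i\mu_i,\sum_i\beta_i\nu_i\bigr\rangle
 \ge\sum_i\sqrt{\alpha_i\beta_i}\,\langle\mu_i,\nu_i\rangle$, and likewise for integrals.
\item[(A2)] Pushing $\mu$ and $\nu$ forward by the same map does not decrease $\langle\mu,\nu\rangle$.
\item[(A3)] $|\langle\mu,\nu\rangle-\langle\mu',\nu\rangle|\le\|\mu-\mu'\|_1^{1/2}$.
\end{enumerate}

\section{Layouts from odd local rules}\label{sec:odd}

\begin{definition}[odd rules]
Let $\xi=(\xi_v)_{v\in V}$ be independent random elements, each distributed as its negative,
and let $\Omega$ be $V$ or $E$. An \emph{odd rule of radius $R$} on $\Omega$ is a measurable map
$\xi\mapsto\sigma(\xi)\in\{\pm1\}^\Omega$ with two properties: $\sigma_x$ depends only on the
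$\xi_v$ within distance $R$ of $x$, and $\sigma(-\xi)=-\sigma(\xi)$ almost surely. The map may
depend on $G$ in any way.
\end{definition}

\begin{lemma}[monotonicity]\label{lem:mono}
Let $f$ be submodular on the subsets of $\Omega$. Suppose that
$\emptyset=A_0,A_1,\dots,A_k=\Omega$ satisfy $|A_i\setminus A_{i-1}|\le1$ and $f(A_i)\le w$.
Then some ordering of $\Omega$ has $f\le w$ on every prefix.
\end{lemma}

\begin{proof}
Among such sequences of length $k$, minimize $\sum f(A_i)$ and then $\sum|A_i|$. Replacing
$A_i$ by $A_{i-1}\cup A_i$ preserves the step condition, so $f(A_{i-1}\cup A_i)\ge f(A_i)$.
By submodularity, $f(A_{i-1}\cap A_i)\le f(A_{i-1})$. Replacing $A_{i-1}$ by
$A_{i-1}\cap A_i$ also preserves the step condition, so minimality forces $A_{i-1}\subseteq A_i$.
\end{proof}

\begin{proposition}[one cut suffices]\label{prop:odd}
Let $\sigma$ and $\tau$ be odd rules of radius $R$ on $V$ and on $E$, respectively. Then
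\[
 \cw(G)\le\E e(\sigma)+O(\sqrt{n\log n}),\qquad \pw(G)\le\E\lambda(\tau)+O(\sqrt{n\log n}),
\]
with constants that depend only on $R$ and $\Delta(G)$.
\end{proposition}

\begin{proof}
Let $f$ be $e$ or $\lambda$. Number the vertices, and let $A_j$ be the output of the rule after
$\xi_1,\dots,\xi_j$ are negated. All $A_j$ have the same distribution; put $c=\E f(A_0)$.
Almost surely $A_n=\Omega\setminus A_0$.

Negating all of $\xi$ turns $A_0\cap A_j$ into the complement of $A_0\cup A_j$. So
$f(A_0\cap A_j)$ and $f(A_0\cup A_j)$ have the same mean. By submodularity the two means add up
to at most $2c$, so each is at most $c$.

Changing one $\xi_v$ changes $O(1)$ elements of each set, and changes $f$ by $O(1)$. By
McDiarmid's inequality and a union bound, some outcome has $f\le c+O(\sqrt{n\log n})$ on all of
\[
 \emptyset=A_0\cap A_n,\ \dots,\ A_0\cap A_1,\ A_0,\ A_0\cup A_1,\ \dots,\ A_0\cup A_n=\Omega .
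\]
Consecutive sets differ in $O(1)$ elements. Refine the sequence into single steps, which adds
$O(1)$ to $f$, and apply Lemma~\ref{lem:mono}.
\end{proof}

\section{Edge labels: all graphs}

\begin{lemma}[edge labels]\label{lem:edge}
For all $D$ and $\eps>0$ there is $R$ such that every graph with $\Delta\le D$ has an odd rule
of radius $R$ on its edges under which each vertex $v$ is split with probability at most
$b_{d(v)}+\eps$.
\end{lemma}

\begin{proof}
Consider the non-backtracking random walk whose first step is $v\to u$, and which stays put
once it reaches a leaf. Let $\nu_{vu}$ be the distribution of its position after a number of
steps that is uniform in $\{1,\dots,R\}$. Give the edge $uv$ the sign of the label of
$\mu_{uv}=\frac12(\nu_{uv}+\nu_{vu})$.

Let $v$ have neighbors $u_1,\dots,u_d$, where $d\ge2$. Shifting the number of steps by one shows
that $\mu_{vu_i}$ is within $2/R$ in $\ell_1$ of
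\[
 \frac12\nu_{vu_i}+\frac1{2(d-1)}\sum_{j\ne i}\nu_{vu_j}.
\]
By (A1) and (A3), any two edges at $v$ have labels with correlation at least
$\rho_d-O(R^{-1/2})$. The indicator that $v$ is split is submodular, so Lemma~\ref{lem:slepian}
and continuity give the claim for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Since $\rho_d=1-\frac12(1-(d-1)^{-1/2})^2$ decreases, $b_d$ is nondecreasing and tends to $1$.
Given $\eps$, choose $D$ with $b_D\ge1-\eps$. Put the vertices of degree above $D$ into every
bag. Apply Lemma~\ref{lem:edge} and Proposition~\ref{prop:odd} to the remaining graph. The width
is at most $\sum b_dn_d+\eps n+o(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edges}]
Sheppard's formula gives $b_3=\frac3{2\pi}\arccos\rho_3<0.1404$. For general $d$, write the
variables as positive multiples of $g+N_i$, where the $N_i$ are independent standard normal and
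$g$ is independent of them with variance $\rho_d/(1-\rho_d)$. Let $\bar N$ be the average of the
$N_i$. Then $g+\bar N$ has variance $\kappa_d^2=\rho_d/(1-\rho_d)+1/d$ and is independent of
$W=\max_iN_i-\bar N\ge0$. Hence, by concavity of $\Phi$ on $[0,\infty)$,
\[
 b_d=2\,\E\,\Phi(W/\kappa_d)-1\le2\Phi\bigl(\E\max_iN_i/\kappa_d\bigr)-1 .
\]
With the expected maxima from~\cite{Har} this gives:
\begin{center}\small
\begin{tabular}{@{}lcccccc@{}}
\toprule
$d$&4&5&6&7&8&14\\
\midrule
$\E\max_iN_i$&1.02938&1.16296&1.26721&1.35218&1.42360&1.70338\\
bound on $b_d$&.2499&.3353&.4041&.4607&.5080&.6828\\
\bottomrule
\end{tabular}
\end{center}
The same formula with $\E\max_iN_i=1.53875$ gives $b_{10}<0.583$. Use $b_9\le b_{10}$, then
$b_d\le b_{14}$ for $11\le d\le14$, and $b_d\le1$ beyond. In all cases $b_d\le0.1347\,d/2$.
Sum over the vertices.
\end{proof}

\section{Matchings across the cut: maximum degree 3 and 4}\label{sec:match}

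In this section $G$ is $d$-regular with $d\in\{3,4\}$. For $\sigma\in\{\pm1\}^V$, the
\emph{crossing graph} $H$ consists of the edges whose ends have different signs, together with
their ends. Let $\mm(\sigma)$ be its matching number, and put
\[
 F(\sigma)=(1-\delta_d)\mm(\sigma)+\delta_d\,e(\sigma),\qquad
 \delta_3=0,\quad\delta_4=0.0702\ge b_3/2 .
\]
The function $\mm$ is submodular~\cite[Theorem~3]{ST}, and hence so is $F$. We show that $\E F$
bounds the width, compare $G$ with the tree, and then evaluate the bound on the tree.

\subsection{From matchings to odd rules}

A minimum vertex cover of $H$ has $\mm(\sigma)$ vertices, but we need a cover that is local and
does not favor either side. We round a fractional cover, and use edge labels where it is undecided.

\begin{lemma}[rounding]\label{lem:round}
Let $\sigma$ be an odd rule of radius $R$ on $V$, and let $\eps>0$. There is an odd rule $\tau$
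on $E$, of radius depending only on $R$ and $\eps$, with $\E\lambda(\tau)\le\E F(\sigma)+2\eps n$.
\end{lemma}

\begin{proof}
\emph{Step 1: a fractional cover.} The convex function
\[
 L(x)=\sum_vx_v+\sum_{uv\in E(H)}(1-x_u-x_v)_+\qquad(x\in[0,1]^V)
\]
has minimum at most $\mm(\sigma)$, by K\H{o}nig's theorem. Its subgradients have norm at most
$4\sqrt n$, and the cube has diameter $\sqrt n$. So $T$ steps of projected subgradient descent
with step size $1/(4\sqrt T)$ give an average iterate with $L\le\mm(\sigma)+4n/\sqrt T$.
Each step is local. (See~\cite{KMW} for local algorithms of this kind.)

For each edge of $H$, add its deficit $(1-x_u-x_v)_+$ to the end with the smaller index, and cap
the values at $1$. For large $T$ we obtain a locally computed $x$ with $x_u+x_v\ge1$ on $E(H)$
and $\sum x_v\le\mm(\sigma)+\eps n$. It depends only on $H$, so it is the same for $\sigma$ and $-\sigma$.

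\emph{Step 2: a threshold.} For $t\in(0,\frac12)$ let $C=\{v:x_v>1-t\}$ and
$D=\{v:t\le x_v\le1-t\}$. The average of $|C|+\frac12|D|$ over $t$ is $\sum x_v$. Fix a
nonrandom $t$ with
\[
 \E\bigl(|C|+\tfrac12|D|\bigr)\le\E\mm(\sigma)+\eps n .
\]
Every edge of $H$ meets $C$ or has both ends in $D$.

\emph{Step 3: the signs.} An edge outside $H$ gets the common sign of its ends. An edge of $H$
with exactly one end in $C$ gets the sign of its other end. An edge of $H$ inside $C$ gets the
sign of the end with the smaller index. The edges of $H[D]$ get their signs from
Lemma~\ref{lem:edge}, applied to $H[D]$ with fresh noise. This rule is local and odd.

\emph{Step 4: the count.} Condition on $\sigma$. No vertex outside $C\cup D$ is split. Let
$v\in D$ have degree $k$ in $H[D]$; its other $d-k$ edges have sign $\sigma_v$. If $k=0$, then
$v$ is not split. If $k=d$, it is split with probability at most $b_d+\eps\le\frac12+\eps$.
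If $0<k<d$, the symmetry of the fresh noise bounds the probability by $\frac12+\frac12b_k+\eps$.

Since $b_1=b_2=0$, the probability is at most $\frac12+\eps$ unless $d=4$ and $k=3$, when it is at
most $\frac12+\delta_4+\eps$. A matching covers at most $|V(H)|$ vertices, so
\[
 e(\sigma)-\mm(\sigma)\ge\tfrac12\sum_{v\in V(H)}(d_H(v)-1)\ge\#\{v:d_H(v)\ge3\}.
\]
Summing over the vertices gives the lemma.
\end{proof}

\subsection{Comparison with the tree}

Let $\mu_v$ be the distribution of a non-backtracking walk from $v$ after a number of steps that
is uniform in $\{1,\dots,R\}$. Let $Y_v$ be its label. Then $\sgn Y$ is an odd rule of radius $R$.

On the $d$-regular tree, let $u$ and $v$ be at distance $k\ge1$. For $i\ge1$, there are
$\bigl(2(d-1)+(k-1)(d-2)\bigr)(d-1)^{i-1}$ vertices at distance $i$ from the path between them.
If $i\le R-k$, each contributes $(Rd)^{-1}(d-1)^{1-i-k/2}$ to $\langle\mu_u,\mu_v\rangle$.
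Hence, as $R\to\infty$, the labels converge to the \emph{Gaussian wave} $X$, whose covariance at
distance $k$ is
\[
 \Bigl(1+\frac{d-2}d\,k\Bigr)(d-1)^{-k/2}.
\]
We use two consequences of this formula.
\begin{enumerate}
\item[(W1)] $2\sqrt{d-1}\,X_v=\sum_{u\in N(v)}X_u$, since the difference has variance zero.
\item[(W2)] For neighbors $u,u'$ of $v$, the difference $X_u-X_{u'}$ is independent of the
wave outside the two branches at $v$ that contain $u$ and $u'$.
\end{enumerate}

We bound $\mm$ by a local count. For $d=3$, let $g_v=1$ if $v$ is the midpoint of a component of
$H$ that is a path with $2$, $4$ or $6$ edges, and $g_v=0$ otherwise. For $d=4$, let
$g_v=(\ell_v-1)_+$, where $\ell_v$ is the number of leaves of $H$ adjacent to $v$ in $H$. In both
cases every matching misses at least $\sum g_v$ vertices of $H$, so
\begin{equation}\label{eq:deficiency}
 \mm(\sigma)\le\tfrac12\Bigl(|V(H)|-\sum_vg_v\Bigr).
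\end{equation}
For the crossing graph of $\sgn X$ and a vertex $o$ of the tree, put
\[
 \theta_d=\frac{1-\delta_d}2\bigl(\P(o\in V(H))-\E g_o\bigr)+\frac{\delta_d}2\,\E\,d_H(o).
\]

\begin{lemma}[the tree is the worst case]\label{lem:tree}
For every $\eps>0$ there is $R$ such that $\E F(\sgn Y)\le(\theta_d+\eps)n$ for every $d$-regular $G$.
\end{lemma}

\begin{proof}
Since free groups are residually finite, $G$ has a finite cover $\pi\colon\tilde G\to G$ of girth
greater than $2R+20$. Let $k$ be its number of sheets. Let $Y'$ be the labels of $\tilde G$, built
from independent noise on $\tilde G$. The map $\pi$ pushes the measure $\mu_u$ of $\tilde G$ to
the measure $\mu_{\pi(u)}$ of $G$. By (A2), every covariance of $Y\circ\pi$ is at least the
corresponding covariance of $Y'$. Matchings and crossing edges lift, so
Lemma~\ref{lem:slepian} gives
\[
 k\,\E F_G(\sgn Y)\le\E F_{\tilde G}(\sgn(Y\circ\pi))\le\E F_{\tilde G}(\sgn Y').
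\]
Bound the last term by~\eqref{eq:deficiency}. The contribution of each vertex then depends only
on the signs in its ball of radius $4$. There $Y'$ has the same distribution as on the tree, so
the expected contribution tends to $\theta_d$ as $R\to\infty$.
\end{proof}

\subsection{Evaluation for degree 3}\label{sec:cubic}

Let $p_{\rm ch}$ be the probability, for the wave with $d=3$, that two given neighbors of $o$ are
negative and both have $o$ as their only positive neighbor. Gaspers~\cite{Gas} certifies that
$p_{\rm ch}=0.00252477819\ldots$ and $c_3-3p_{\rm ch}=0.13224778941\ldots$.

\begin{lemma}\label{lem:theta3}
$\theta_3\le c_3-3p_{\rm ch}-0.00128<0.131$.
\end{lemma}

\begin{proof}
By (W1), no vertex has three edges in $H$, and $o\in V(H)$ exactly when its neighbors do not all
have the same sign. Their correlation is $\frac56$, so $\P(o\in V(H))=2c_3$. Let $N_k$ be the
probability that $o$ is the midpoint of a component with $k$ edges. Then $N_2=6p_{\rm ch}$, and
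\[
 \theta_3=c_3-3p_{\rm ch}-\tfrac12(N_4+N_6).
\]
It remains to bound $N_k$ from below for $k\in\{4,6\}$.

\emph{Step 1: an integral.} There are $3\cdot2^{k-2}$ paths $v_0\dots v_k$ with midpoint $o$, and
each has two alternating sign patterns. Put $w_i=(-1)^i\sqrt{12}\,X_{v_i}$. The pair $(w_0,w_1)$
has density
\[
 \tfrac1{8\pi}\exp\bigl(-\tfrac38(w_0^2+w_1^2)-\tfrac1{\sqrt2}w_0w_1\bigr).
\]
By (W1) and (W2), the variables $w_{i+1}+\sqrt2w_i+\frac12w_{i-1}$ are standard normal and
independent of each other and of $(w_0,w_1)$.

Put $h_0=\sqrt2w_0+\frac12w_1$ and $h_k=\sqrt2w_k+\frac12w_{k-1}$. Given $w>0$, the two outer
neighbors of $v_0$ both have the sign of $v_0$ with probability $p(h_0)$, where
$p(h)=2\Phi(h)-1$. The same holds independently at $v_k$. Therefore
\[
 N_k=\frac3{8\pi}\Bigl(\frac2\pi\Bigr)^{(k-1)/2}\int_{\R_+^{k+1}}p(h_0)\,p(h_k)\,e^{-Q(w)/2}\,dw,
\]
where
\[
 Q(w)=\tfrac34(w_0^2+w_1^2)+\sqrt2w_0w_1+\sum_{i=1}^{k-1}\bigl(w_{i+1}+\sqrt2w_i+\tfrac12w_{i-1}\bigr)^2 .
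\]

\emph{Step 2: the end factors.} The density $q(s)=\frac32-s$ on $[0,1]$ has $\int s^2q=\frac14$
and $\int q\ln q<0.0428$. Jensen's inequality with respect to $q$ gives
\[
 p(h)=\sqrt{2/\pi}\;h\int_0^1e^{-h^2s^2/2}\,ds\ge0.958\sqrt{2/\pi}\;h\,e^{-h^2/8}.
\]
Substitute $w_0=z_0$, $w_k=z_k$, and $w_i=z_i/\sqrt2$ otherwise. Then
$h_0h_k=\frac18(4z_0+z_1)(4z_k+z_{k-1})$, and $Q'=Q+\frac14(h_0^2+h_k^2)$ becomes
\begin{align*}
 Q'={}&\tfrac32(z_0^2+z_k^2)+\tfrac{49}{32}(z_1^2+z_{k-1}^2)+\tfrac94(z_0z_1+z_{k-1}z_k)
 +\tfrac{13}8\sum_{i=2}^{k-2}z_i^2\\
 &+\tfrac3{\sqrt2}\sum_{i=1}^{k-2}z_iz_{i+1}+\tfrac1{\sqrt2}(z_0z_2+z_{k-2}z_k)
 +\tfrac12\sum_{i=1}^{k-3}z_iz_{i+2}.
\end{align*}

\emph{Step 3: radial integration.} We have $\int h_0h_ke^{-\sum z_i}dz=\frac{25}8$. Let $E_k$ be
the mean of $Q'$ under the probability density proportional to $h_0h_ke^{-\sum z_i}$, and put
$N=k+3$. Write $z=r\omega$ with $\sum\omega_i=1$ and integrate out $r$. Under the weight $h_0h_k$
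on the simplex, $Q'(\omega)$ has mean $E_k/(N(N+1))$. Jensen's inequality for $x^{-N/2}$ gives
\[
 \int_{\R_+^{k+1}}h_0h_k\,e^{-Q'/2}dz\ge\frac{25}8\cdot
 \frac{2^{N/2-1}\Gamma(N/2)}{\Gamma(N)}\Bigl(\frac{N(N+1)}{E_k}\Bigr)^{N/2}.
\]
With the Jacobian $2^{-(k-1)/2}$, this yields
\begin{equation}\label{eq:Nk}
 N_k\ge0.958^2\cdot\frac{75}{32\pi}\Bigl(\frac2\pi\Bigr)^{(k+1)/2}
 \frac{\Gamma(N/2)}{\Gamma(N)}\Bigl(\frac{N(N+1)}{E_k}\Bigr)^{N/2}.
\end{equation}

\emph{Step 4: the numbers.} Under this density the two end pairs and the remaining coordinates
are independent, and the remaining coordinates are standard exponential. The means of
$z_0$, $z_1$, $z_0^2$, $z_1^2$ and $z_0z_1$ are $\frac95$, $\frac65$, $\frac{26}5$, $\frac{14}5$
and $2$. Hence
\[
 E_4=37.145+\frac{10.8}{\sqrt2}<44.782,\qquad E_6=44.625+\frac{16.8}{\sqrt2}<56.505 .
\]
Now~\eqref{eq:Nk} gives $N_4>0.002234$ and $N_6>0.000330$.
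\end{proof}

\subsection{Evaluation for degree 4}

\begin{lemma}\label{lem:theta4}
$\theta_4<0.239$.
\end{lemma}

\begin{proof}
\emph{Step 1: the size of $H$.} Adjacent values have correlation $\frac{\sqrt3}2$, so
$\frac12\E\,d_H(o)=\frac13$. By (W1), $\frac12\P(o\in V(H))=\frac12-P$, where $P$ is the
probability that four standard normal variables with pairwise correlation $\frac23$ are all
positive. Differentiating in the common correlation (Plackett's identity) gives, with
$\vartheta=\arcsin\frac23$,
\[
 P=\frac1{16}+\frac{3\vartheta}{4\pi}+\frac3{2\pi^2}\int_0^\vartheta\arcsin\frac{\sin s}{1+2\sin s}\,ds .
\]
The integrand is concave, because $\arcsin\frac t{1+2t}$ has the positive decreasing derivative
$(1+2t)^{-1}((1+t)(1+3t))^{-1/2}$. At $s=j\vartheta/4$, for $j=1,\dots,4$, it exceeds $0.1335$,
$0.2097$, $0.2578$ and $0.2897$. The trapezoid rule shows that the integral exceeds $0.136$.
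So $\frac12\P(o\in V(H))<0.2427$.

\emph{Step 2: pairs of leaves.} By (W1), $d_H(o)\le3$. Give each pair of leaves at $o$ the weight
$1$ if $d_H(o)=2$, and $\frac23$ if $d_H(o)=3$. The total weight is at most $g_o$. There are six
pairs of neighbors and two signs, so we fix $X_o>0>X_{u_1},X_{u_2}$ and multiply by $12$.

Write $X_{u_i}=-\sqrt{2/3}\,x_i$ and $X_o=\sqrt2\,y$. Then $z=(x_1,x_2,y)$ has density
$4(2\pi)^{-3/2}e^{-Q/2}$, where
\[
 Q=3x_1^2+3x_2^2+20y^2+2x_1x_2+12y(x_1+x_2).
\]
Put $h_i=2x_i+y$ for $i=1,2$, and $h_0=x_1+x_2+6y$. By (W1) and (W2), the following three events
are independent given $z$.

The event that $d_H(o)=3$ has probability $2\Phi(-h_0)\le e^{-h_0^2/2}$. For $i=1,2$, the event
that $u_i$ is a leaf has the standard planar Gaussian measure of a centered equilateral triangle
with inradius $h_i$. This triangle has area $3\sqrt3h_i^2$. On the boundary of its dilate by
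$\sqrt s$, the squared norm has mean $2h_i^2s$. By Jensen's inequality the measure is at least
\[
 \frac{3\sqrt3h_i^2}{2\pi}\int_0^1e^{-h_i^2s}ds=\frac{3\sqrt3}{2\pi}\bigl(1-e^{-h_i^2}\bigr).
\]
Consequently
\[
 \E g_o\ge\frac{81}{\pi^3}\sqrt{\frac2\pi}\int_{\R_+^3}
 (1-e^{-h_1^2})(1-e^{-h_2^2})\bigl(1-\tfrac13e^{-h_0^2/2}\bigr)e^{-Q/2}\,dz .
\]

\emph{Step 3: the numbers.} For a positive definite matrix $A=(a_{ij})$ with nonnegative entries,
the formula for the solid angle of a trihedral cone gives
\[
 \omega(A):=\sqrt{\frac2\pi}\int_{\R_+^3}e^{-z^{\mathsf T}Az/2}dz
 =\frac2{\sqrt{\det A}}\arctan\frac{\sqrt{\det A}}
 {\sqrt{a_{11}a_{22}a_{33}}+a_{12}\sqrt{a_{33}}+a_{13}\sqrt{a_{22}}+a_{23}\sqrt{a_{11}}}.
\]
Expanding the product leaves six forms, up to symmetry. Their values are, to within $10^{-6}$:
\begin{center}\small
\begin{tabular}{@{}lcc|cc@{}}
\toprule
form $A$&$\det A$&$\omega(A)$&$\det(A+h_0^2)$&$\omega(A+h_0^2)$\\
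\midrule
$Q$&16&.051532&96&.021449\\
$Q+2h_1^2$&128&.028789&568&.013997\\
$Q+2h_1^2+2h_2^2$&880&.015695&3280&.008921\\
\bottomrule
\end{tabular}
\end{center}
The rows enter with coefficients $1,-2,1$. So
$\E g_o\ge\frac{81}{\pi^3}\bigl(0.00964-\frac13\cdot0.00239\bigr)>0.023$, and
\[
 \theta_4<0.9298\,(0.2427-0.0115)+0.0702/3<0.239.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Lemmas~\ref{lem:tree} and~\ref{lem:round} give an odd rule $\tau$ on the edges, of radius
depending only on $\eps$, with $\E\lambda(\tau)\le(\theta_d+3\eps)n$. For $d=4$,
Proposition~\ref{prop:odd} and Lemma~\ref{lem:theta4} prove (b).

For $d=3$, give each vertex the majority sign of its three edges. This is an odd rule $\sigma'$.
Every edge that crosses $\sigma'$ is the minority edge at one of its ends, and that end is split.
Each split vertex has only one minority edge, so $e(\sigma')\le\lambda(\tau)$.
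Proposition~\ref{prop:odd} and Lemma~\ref{lem:theta3} prove (a).
\end{proof}

\section{Adaptive labels: large degree}\label{sec:large}

Let $B$ be a standard Brownian motion on $[0,1]$. A \emph{control} is a nonnegative
square-integrable process $U_t=U_t(B)$, progressively measurable with respect to $B$, such that
$U_t(-B)=U_t(B)$ and $\bigl|\int_0^1U_t\,dB_t\bigr|\le1$ almost surely. Its \emph{value} is
\[
 \val(U)=\int_0^1\E U_t\,\bigl(\E U_t^2\bigr)^{1/2}dt .
\]
We write $\|\cdot\|$ for the norm of $L^2(dt\times\P)$. By It\^o's isometry, $\val(U)\le\|U\|^2\le1$.

\begin{proposition}[controls give cuts]\label{prop:control}
Let $U$ be a control and $\eps>0$. For all large $d$, every $d$-regular graph has an odd rule
$\sigma$ on $V$, of radius independent of the graph, with
\[
 \sum_{uv\in E}\E\sigma_u\sigma_v\ge(\val(U)-3\eps)\sqrt d\,n .
\]
\end{proposition}

\subsection{Weighted walks}

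\begin{lemma}\label{lem:walk}
For every $d$ there is $R$ with the following property. Let $G$ be $d$-regular with vertex weights
$w_v>0$, and put $p_{uv}=w_v^2/\sum_{x\in N(u)}w_x^2$ for $v\in N(u)$. There are probability
measures $\mu_u$, each supported on the ball of radius $R$ around $u$ and determined by the weights
in it, whose correlations $\rho_{uv}=\langle\mu_u,\mu_v\rangle$ satisfy
\begin{align}
 \rho_{uv}&\ge\frac{\sqrt{p_{uv}}+\sqrt{p_{vu}}}{1+\sqrt{p_{uv}p_{vu}}}-\frac1d&&(uv\in E),\label{eq:edge}\\
 \sum_{v\in N(u)}p_{uv}\rho_{uv}&\ge\sum_{v,v'\in N(u)}p_{uv}p_{uv'}\rho_{vv'}-\frac1d&&(u\in V).\label{eq:star}
\end{align}
\end{lemma}

\begin{proof}
Run the Markov chain $p$ from $u$, and stop it before each step with probability $\gamma=1/(2d)$.
The distribution $\mu_u$ of its final position satisfies $\mu_u\ge(1-\gamma)\sum_vp_{uv}\mu_v$.

Put $q=(1-\gamma)p_{uv}$ and $q'=(1-\gamma)p_{vu}$. Pointwise,
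$(\sqrt{\mu_u}-\sqrt{q\mu_v})(\sqrt{\mu_v}-\sqrt{q'\mu_u})\ge0$. Summing gives
$(1+\sqrt{qq'})\rho_{uv}\ge\sqrt q+\sqrt{q'}$. This implies~\eqref{eq:edge} with error $\gamma$,
since the fraction there is at most $1$.

By concavity, $\sqrt{\mu_u}\ge\sqrt{1-\gamma}\sum_vp_{uv}\sqrt{\mu_v}$. Take the inner product with
$\sum_vp_{uv}\sqrt{\mu_v}$ to get~\eqref{eq:star} with error $\gamma$.

Finally, stop the chain after at most $R$ steps. This changes each $\mu_u$ by at most
$2(1-\gamma)^R$ in $\ell_1$. By (A3), both errors stay below $1/d$ if $R$ is large.
\end{proof}

Inequality~\eqref{eq:star} replaces the girth assumption of~\cite{EMS}. If the neighbors of $u$
are correlated with each other, then they are correlated with $u$.

\subsection{Proof of Proposition~\ref{prop:control}}

\emph{Step 1: weights.} Choose a process $w$ with $\|U-w\|\le\eps$ of the following kind. There
are times $0=t_0<\dots<t_K=1$ and constants $0<a\le b$ such that, on $[t_k,t_{k+1})$, $w$ is an
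even Lipschitz function, with values in $[a,b]$, of finitely many values of $B$ at times up to $t_k$.
Such a process exists: bounded Lipschitz step processes are dense among adapted processes, and
symmetrizing and truncating from below do no harm because $U$ is even and nonnegative.

By the Clark--Ocone formula, each $w_t^2-\E w_t^2$ is a stochastic integral against $B$ whose
integrand is bounded by a constant $L$. Put $\Lambda=b^2/a^2$. None of these choices depends on $d$.

\emph{Step 2: the process.} Give each vertex $z$ an independent Brownian motion $W^z$. We define
processes $B^u$, with $B^u_0=0$, one time interval after another. On $[t_k,t_{k+1})$, apply
Lemma~\ref{lem:walk} to the weights $w^v=w(B^v)$, which are known at time $t_k$, and let
\[
 dB^u_t=\sum_z\sqrt{\mu_u(z)}\,dW^z_t .
\]
By L\'evy's characterization, each $B^u$ is a standard Brownian motion in the joint filtration.
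The covariation of $B^u$ and $B^v$ is $\rho_{uv}(t)\,dt$, with $\rho_{uv}(t)\ge0$. Each $B^u$
depends only on the $W^z$ within distance $O(KR)$. Negating all $W^z$ leaves the weights unchanged
and negates all $B^u$. Put
\[
 C_{uv}=\E\int_0^1\rho_{uv}(t)\,dt .
\]

\emph{Step 3: large correlations.} Suppose that $\sum_{uv\in E}C_{uv}\ge2\sqrt d\,n$. The measures
$\bar\mu_u=\E\int_0^1\mu_u(t)\,dt$ are nonrandom and supported on balls of radius $R$. By (A1),
$\langle\bar\mu_u,\bar\mu_v\rangle\ge C_{uv}$. Let $\sigma_u$ be the sign of the label of
$\bar\mu_u$. Sheppard's formula gives $\E\sigma_u\sigma_v\ge\frac2\pi C_{uv}$. The sum over the
edges is at least $\frac4\pi\sqrt d\,n>\val(U)\sqrt d\,n$, and we are done. From now on assume
that $\sum_{uv\in E}C_{uv}<2\sqrt d\,n$.

\emph{Step 4: concentration over neighborhoods.} Put $c_u=d^{-2}\sum_{v,v'\in N(u)}C_{vv'}$.
Since $\frac1{\Lambda d}\le p_{uv}\le\frac\Lambda d$, inequality~\eqref{eq:star} gives
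\[
 \frac1n\sum_uc_u\le\frac{2\Lambda^3}{dn}\sum_{uv\in E}C_{uv}+\frac{\Lambda^2}d=O(d^{-1/2}).
\]
Define $s_u,\bar s>0$ by $s_u(t)^2=\frac1d\sum_{v\in N(u)}(w^v_t)^2$ and $\bar s(t)^2=\E w_t^2$.
Then $\E s_u^2=\bar s^2$. By Step~1 and It\^o's isometry, the covariance of $(w_t^v)^2$ and
$(w_t^{v'})^2$ is at most $L^2C_{vv'}$. So $\Var s_u(t)^2\le L^2c_u$. Using
$(s_u-\bar s)^2\le|s_u^2-\bar s^2|$, we get $\|s_u-\bar s\|\le\sqrt L\,c_u^{1/4}$. By concavity,
\begin{equation}\label{eq:lln}
 \frac1n\sum_u\|s_u-\bar s\|=O(d^{-1/8}).
\end{equation}

\emph{Step 5: the cut.} Let $U^u=U(B^u)$ and $M^u=\int_0^1U^u\,dB^u\in[-1,1]$. Put
$\sigma_u=\sgn(M^u+\eta_u)$, with independent $\eta_u$ uniform on $[-1,1]$. This is an odd rule, and
\[
 \E\sigma_u\sigma_v=\E M^uM^v=\E\int_0^1U^uU^v\rho_{uv}\,dt\qquad(u\ne v).
\]
By~\eqref{eq:edge} and the bounds on $p$, every edge has
$\rho_{uv}\ge(1-O(d^{-1/2}))(\sqrt{p_{uv}}+\sqrt{p_{vu}})$. Since $U\ge0$,
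\[
 \sum_{uv\in E}\E\sigma_u\sigma_v\ge\bigl(1-O(d^{-1/2})\bigr)
 \sum_u\E\int_0^1U^u\sum_{v\in N(u)}U^v\sqrt{p_{uv}}\,dt .
\]
Let $r_u\ge0$ satisfy $r_u^2=\frac1d\sum_{v\in N(u)}(U^v-w^v)^2$, so that $\|r_u\|\le\eps$.
As $\sqrt{p_{uv}}=w^v/(\sqrt d\,s_u)$, the Cauchy--Schwarz inequality gives
$\sum_vU^v\sqrt{p_{uv}}\ge\sqrt d\,(s_u-r_u)$. Since $\|U^u\|\le1$,
\[
 \E\int_0^1U^u(s_u-r_u)\,dt\ge\int_0^1\E U_t\;\bar s(t)\,dt-\|s_u-\bar s\|-\eps
 \ge\val(U)-\|s_u-\bar s\|-2\eps .
\]
The last step uses $\bar s(t)\ge(\E U_t^2)^{1/2}-(\E(U_t-w_t)^2)^{1/2}$. Sum over $u$ and
use~\eqref{eq:lln}. \qed

\subsection{Two controls}

An elementary control comes within $0.0005$ of the optimum. Let
$U_t=2\varphi(B_t/\sqrt{1-t})/\sqrt{1-t}$, so that $\int_0^1U\,dB=\sgn B_1$. Then
$\E U_t=\sqrt{2/\pi}$ and $\E U_t^2=\frac2\pi(1-t^2)^{-1/2}$, and
\begin{equation}\label{eq:elementary}
 \val(U)=\frac2\pi\int_0^1(1-t^2)^{-1/4}dt=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}>0.7627 .
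\end{equation}

The optimal controls are those of Montanari~\cite{Mon}. We use the following facts, which are
collected in~\cite[Sections 1 and 2]{Lop}. Fix $\beta>1$, let $\mu$ be the Parisi measure of the
Sherrington--Kirkpatrick model, and put $\alpha(t)=\mu([0,t])$. Let $\Psi$ solve
\[
 \Psi_t+\tfrac12\beta^2(\Psi_{xx}+\alpha\Psi_x^2)=0,\qquad\Psi(1,x)=\log\cosh x .
\]
It is even in $x$, with $|\Psi_x|\le1$ and $0<\Psi_{xx}\le1$. By the Parisi formula~\cite{Tal},
the limiting free energy is
\[
 \mathcal F=\log2+\Psi(0,0)-\tfrac12\beta^2\int_0^1t\alpha(t)\,dt,
\]
and $\mathcal F\ge\beta P_*$ because a partition function is at least its largest term.

Let $dX_t=\beta^2\alpha\Psi_x(t,X_t)\,dt+\beta\,dB_t$ with $X_0=0$, and put $M_t=\Psi_x(t,X_t)$
and $C_t=\Psi_{xx}(t,X_t)$. Then $dM=\beta C\,dB$, the function $\E M_t^2$ has the continuous
derivative $\beta^2\E C_t^2$, and $\E M_t^2=t$ on the support of $\mu$.
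Lopatto~\cite[Theorem~1.1]{Lop} proves that this support is an interval $[0,q]$ with $0<q<1$,
and that $\mu$ has a smooth density below $q$.

\begin{lemma}\label{lem:parisi}
The process $U_t=\beta C_t\mathbf 1_{t\le q}$ is a control, and $\val(U)\ge P_*-1/\beta$.
\end{lemma}

\begin{proof}
The process is nonnegative and even, and $\int U\,dB=M_q\in[-1,1]$. On $[0,q]$ we have
$\E U_t^2=1$, so $\val(U)=\beta\int_0^q\E C_t\,dt$. Put $I=\beta^2\int_0^qt\alpha(t)\,dt$.
It\^o's formula gives
\[
 \E X_qM_q=I+\beta\val(U),\qquad\E\Psi(q,X_q)=\Psi(0,0)+\tfrac12I .
\]
As $\alpha=1$ on $[q,1]$, we have $\Psi(q,x)=\log\cosh x+\frac12\beta^2(1-q)$. So
$M_q=\tanh X_q$ and $C_q=1-M_q^2$, and $\beta(1-q)=\E U_q\le1$. Since $x\tanh x\ge\log\cosh x$,
\[
 \beta\val(U)\ge\Psi(0,0)-\tfrac12I-\tfrac12\beta^2(1-q)
 =\mathcal F-\log2-\tfrac14\beta^2(1-q)^2\ge\beta P_*-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
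In a $d$-regular graph, $e(\sigma)=\frac{dn}4-\frac12\sum_{uv\in E}\sigma_u\sigma_v$. Apply
Proposition~\ref{prop:control} to the control of Lemma~\ref{lem:parisi} with large $\beta$, and
then Proposition~\ref{prop:odd}. The control of~\eqref{eq:elementary} gives the constant $0.7627$
without~\cite{Lop}.
\end{proof}

\section{Conclusion and open problems}

\paragraph{Fixed degree.} Are random $d$-regular graphs asymptotically extremal for cutwidth for
each fixed $d$? Theorem~\ref{thm:large} shows this only up to $o(\sqrt d)\,n$ as $d\to\infty$.
For $d=3$ we have not found the optimal constant. It lies between $0.1032$~\cite{LM} and $0.131$,
and the cavity method predicts about $0.1138$ for the bisection width of random cubic graphs~\cite{ZB}.

\paragraph{From the tree to all graphs.} Can every odd local rule on the $3$-regular tree be
matched on all cubic graphs? Lemma~\ref{lem:tree} relies on submodularity, and
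Proposition~\ref{prop:control} on averaging over many neighbors. A common extension would allow
adaptive labels in the cubic case.

\end{document}
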